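\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}

\begin{document}

\title{A Short Proof of the Asymptotics for Pull on the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the rumor spreading protocol \emph{pull}, one of $n$ vertices starts with a piece of information, and in each round every uninformed vertex asks a random vertex for it. Panagiotou and Reisser proved that the number of rounds until all vertices are informed is asymptotically distributed as $\lceil\log_2 n+\log_2\ln n-\log_2H\rceil$, where $H$ is a martingale limit that has a density.

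We give a short, self-contained proof of their theorem. It rests on one inequality, which says that the square root of the uninformed fraction is squared in every round, up to a small expected error. Two applications of this inequality lead from the first few rounds to the very last one.
\end{abstract}

\section{Introduction}

Rumor spreading protocols distribute information through a network by random local contacts, for example to keep the copies of a database consistent~\cite{Demers}. This note is about the protocol \emph{pull} on the complete graph with $n\ge2$ vertices. Initially a single vertex is informed. In each round all uninformed vertices independently call a uniformly random vertex, and those that reach an informed vertex become informed.

Let $I_t$ and $U_t$ be the sets of informed and uninformed vertices after $t$ rounds. Then $|I_0|=1$ and, given the first $t$ rounds,
\begin{equation}\label{eq:step}
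|U_{t+1}|\sim\Bin\big(|U_t|,\,|U_t|/n\big).
\end{equation}
The \emph{runtime} is $X_n=\min\{t:U_t=\emptyset\}$. The rule~\eqref{eq:step} is the one analyzed in~\cite{PR}, and it allows a vertex to call itself. Our proof also works if such calls are forbidden, see Subsection~\ref{sec:loops}.

\paragraph{Related Work}
For the companion protocol \emph{push}, in which the informed vertices place the calls, the runtime on the complete graph was estimated by Frieze and Grimmett~\cite{FG} and Pittel~\cite{Pittel}. Its asymptotic distribution was found by Daknama, Panagiotou and Reisser~\cite{DPR}. For \emph{pull}, Doerr and Kostrygin~\cite{DK} obtained $\E[X_n]=\log_2n+\log_2\ln n+O(1)$ together with exponential tail bounds.

The asymptotic distribution of $X_n$ is due to Panagiotou and Reisser~\cite{PR}, and theirs is the only earlier proof that we know of. They couple $|I_t|$ with a branching process until about $n^{1/3}$ vertices are informed. They then prove concentration in all later rounds simultaneously, using the tail bounds of~\cite{DK}, and follow the accumulated error through several regimes. A further argument shows that $|U_t|$ jumps over a window around $\sqrt n$. The density of the limit is obtained from explicit expansions of iterated characteristic functions.

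We keep their picture of a branching process followed by a deterministic iteration. It is also familiar from population dynamics. Barbour, Hamza, Kaspi and Klebaner~\cite{BHKK} and, in discrete time, Chigansky, Jagers and Klebaner~\cite{CJK} show that a population founded by few individuals follows a deterministic path, with a random time shift or a random initial value. Lemma~\ref{lem:W} below is a statement of this kind. Comparing a Markov chain with the iterates of its mean map, while letting the error grow by the Lipschitz constant in each step, is a standard device. Becker and Panagiotou~\cite{BP} recently used a bound of this form for consensus protocols, starting, as we do, after a bounded number of rounds. Finally, the absolute continuity of Galton--Watson limits, and its derivation from the functional equation of the characteristic function, go back to Harris~\cite{Harris}; see also~\cite{Athreya}. Lemma~\ref{lem:H} is a special case, which we prove in full. None of the results mentioned in this paragraph or the previous two is used in our proofs.

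\paragraph{Results}
We prove the following theorem, the main result of~\cite{PR}.

\begin{theorem}\label{thm:main}
For a suitable real random variable $X$, which has a density and does not depend on~$n$,
\[
\lim_{n\to\infty}\ \sup_{k\in\mathbb N}\big|P(X_n\ge k)-P\big(\lceil\log_2n+\log_2\ln n+X\rceil\ge k\big)\big|=0 .
\]
\end{theorem}

The variable $X$ is the same as in~\cite{PR}. Let $(J_t)_{t\ge0}$ be the Galton--Watson process with $J_0=1$ and offspring distribution $1+\Po(1)$, so that $J_{t+1}-J_t\sim\Po(J_t)$ given the past. Then
\[
X=-\log_2H,\qquad\text{where}\quad H=\lim_{t\to\infty}H_t\quad\text{and}\quad H_t=2^{-t}J_t .
\]
As observed in~\cite{PR}, the theorem gives limit laws along subsequences.

\begin{corollary}\label{cor:main}
Let $n\to\infty$ along a sequence on which the fractional part of $\log_2(n\ln n)$ tends to~$x$. Then $X_n-\lfloor\log_2(n\ln n)\rfloor$ converges in distribution to $\lceil X+x\rceil$.
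\end{corollary}

\paragraph{Outline}
Subsection~\ref{sec:main} states three lemmas and derives Theorem~\ref{thm:main} from them. Lemma~\ref{lem:H} provides $H$ and its density. The simplification of the dynamics comes from Lemma~\ref{lem:key}, an inequality that compares any two rounds of the protocol. We apply it once to get from a fixed round to round $\lfloor\log_2n\rfloor$, which gives Lemma~\ref{lem:W}, and once more to get from there to the last round. As a result we need no error rate in the Poisson approximation, no union bound over rounds, no stopping times and no prior bound on the runtime. Corollary~\ref{cor:main} is proved in Subsection~\ref{sec:cor} and the lemmas in Subsections~\ref{sec:H}--\ref{sec:W}. Subsection~\ref{sec:loops} treats the variant without self-calls.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The first lemma concerns the branching process alone. It shows that $X=-\log_2H$ is well defined and has a density.

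\begin{lemma}\label{lem:H}
The sequence $H_t$ converges almost surely and in $L^2$. Its limit $H$ has a bounded density and is almost surely positive.
\end{lemma}

By~\eqref{eq:step}, one round squares the uninformed fraction in expectation. The fluctuations around this expectation are easier to handle after taking a square root, the classical way of stabilizing the variance of a count~\cite{Bartlett}. We therefore work with
\[
Y_t=\sqrt{|U_t|/n}\in[0,1].
\]

\begin{lemma}\label{lem:key}
For all $n$ and all integers $0\le r\le t$,
\[
\E\Big|Y_t-Y_r^{2^{t-r}}\Big|\le\frac{2^{t+1-r/2}}{n}.
\]
\end{lemma}

The third lemma describes the protocol after $s=\lfloor\log_2n\rfloor$ rounds. Define $W_n\in[0,\infty]$ by
\begin{equation}\label{eq:W}
Y_s^2=\exp\big(-2^sW_n/n\big).
\end{equation}

\begin{lemma}\label{lem:W}
As $n\to\infty$, we have $\sup_{x\in\mathbb R}|P(W_n\ge x)-P(H\ge x)|\to0$.
\end{lemma}

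We now deduce the theorem. For an integer $k$ put $c_k=2^{-k}n\ln n$. The event $\lceil\log_2n+\log_2\ln n+X\rceil\le k$ is the event $H\ge c_k$. Taking complements, it suffices to show that
\begin{equation}\label{eq:goal}
P(X_n\le k)=P(H\ge c_k)+o(1)
\end{equation}
uniformly in $k\in\mathbb Z$. Let $k_0=\lfloor\log_2(n\ln n)\rfloor$. We first prove~\eqref{eq:goal} for $k=k_0+d$ with $d\in\mathbb Z$ fixed; implicit constants may depend on $d$. Then $2^{-d}\le c_k<2^{1-d}$, and $k-1\ge s$ for large~$n$.

Write $u=|U_{k-1}|/n$ and $Z=n^{1/4}Y_{k-1}$, so that $Z^4=nu^2$. By~\eqref{eq:step}, the conditional probability of $U_k=\emptyset$ given $I_{k-1}$ is $(1-u)^{nu}$, which lies between $1-nu^2$ and $e^{-nu^2}$. Hence
\begin{equation}\label{eq:last}
\E[f_-(Z)]\le P(X_n\le k)\le\E[f_+(Z)],
\qquad f_-(z)=\max\{1-z^4,0\},\quad f_+(z)=e^{-z^4}.
\end{equation}
Let $f$ be either of these two functions. We only use that $f$ is Lipschitz and non-increasing on $[0,\infty)$, that $f(0)=1$, and that $f(z)\to0$ as $z\to\infty$.

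We compare $Z$ with the value predicted from round $s$, which by~\eqref{eq:W} is
\[
Z'=n^{1/4}\,Y_s^{2^{k-1-s}}=n^{1/4}\exp\big(-2^{k-2}W_n/n\big)=n^{(1-W_n/c_k)/4}.
\]
Since $2^k=O(n\ln n)$ and $2^s>n/2$, Lemma~\ref{lem:key} gives
\[
\E|Z-Z'|\le n^{1/4}\cdot\frac{2^{k-s/2}}{n}=O\big(n^{-1/4}\ln n\big),
\]
and so $\E[f(Z)]=\E[f(Z')]+o(1)$. For fixed $\varepsilon\in(0,1)$, the monotonicity of $f$ yields
\[
f\big(n^{-\varepsilon/4}\big)\,P\big(W_n\ge(1+\varepsilon)c_k\big)
\le\E[f(Z')]\le
P\big(W_n\ge(1-\varepsilon)c_k\big)+f\big(n^{\varepsilon/4}\big).
\]
By Lemma~\ref{lem:W}, and because $H$ has a bounded density, both bounds are $P(H\ge c_k)+O(\varepsilon)+o(1)$. As $\varepsilon$ is arbitrary, $\E[f(Z)]=P(H\ge c_k)+o(1)$. Together with~\eqref{eq:last} this proves~\eqref{eq:goal} for $k=k_0+d$.

Uniformity follows because both probabilities in~\eqref{eq:goal} are non-decreasing in $k$. Indeed, fix $d\ge1$. We have proved~\eqref{eq:goal} for the $2d+1$ values of $k$ with $|k-k_0|\le d$. For all smaller $k$ both probabilities are therefore at most $P(H\ge2^d)+o(1)$, and for all larger $k$ both are at least $P(H\ge2^{1-d})-o(1)$. Thus
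\[
\limsup_{n\to\infty}\ \sup_{k\in\mathbb Z}\big|P(X_n\le k)-P(H\ge c_k)\big|\le P\big(H\ge2^d\big)+P\big(H<2^{1-d}\big).
\]
The right side tends to $0$ as $d\to\infty$, since $0<H<\infty$ almost surely.\qed

\subsection{Proof of Corollary~\ref{cor:main}}\label{sec:cor}

Let $x_n$ be the fractional part of $\log_2(n\ln n)$. For every $d\in\mathbb Z$, \eqref{eq:goal} gives
\[
P(X_n-k_0\le d)=P(X\le d-x_n)+o(1).
\]
Since $X$ has no atoms, along the given sequence this tends to $P(X\le d-x)=P(\lceil X+x\rceil\le d)$.\qed

\subsection{Proof of Lemma~\ref{lem:H}}\label{sec:H}

Given the past, $J_{t+1}$ has mean $2J_t$ and variance $J_t$. So $(H_t)$ is a martingale with mean $1$, and
\[
\E\big[(H_{t+1}-H_t)^2\big]=4^{-t-1}\,\E[J_t]=2^{-t-2}.
\]
These terms sum to $1/2$. The martingale is thus bounded in $L^2$, and it converges almost surely and in $L^2$ to a limit $H\ge0$ with variance $1/2$.

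Let $\varphi_t$ and $\varphi$ be the characteristic functions of $H_t$ and $H$. Given the first generation, $2H_{t+1}$ is a sum of $J_1$ independent copies of $H_t$. As $\E[z^{J_1}]=ze^{z-1}$, this means that $\varphi_{t+1}(2x)=\varphi_t(x)e^{\varphi_t(x)-1}$. Letting $t\to\infty$ and taking absolute values, we obtain
\begin{equation}\label{eq:phi}
|\varphi(2x)|\le|\varphi(x)|\,e^{|\varphi(x)|-1},\qquad x\in\mathbb R .
\end{equation}
Since $H$ has variance $1/2$, we have $|\varphi(x)|^2=1-x^2/2+o(x^2)$ as $x\to0$. Hence there is a $\delta>0$ such that $|\varphi|<1$ on $[\delta,2\delta]$. Let $m_j$ be the maximum of $|\varphi|$ on $[2^j\delta,2^{j+1}\delta]$. Then $m_0<1$, and~\eqref{eq:phi} gives
\[
m_{j+1}\le m_j\,e^{m_j-1},\qquad j\ge0.
\]
So $(m_j)$ is non-increasing, and $m_j\le e^{-j(1-m_0)}\to0$. The factor $e^{m_j-1}$ therefore tends to $1/e<2/5$, which shows that $m_j=O((2/5)^j)$. As $|\varphi|$ is even,
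\[
\int_{\mathbb R}|\varphi(x)|\,dx\le2\delta+2\delta\sum_{j\ge0}2^jm_j<\infty .
\]
By Fourier inversion, a distribution with an integrable characteristic function has a bounded continuous density. This applies to $H$, and in particular $P(H=0)=0$.\qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Consider a single round first. By~\eqref{eq:step}, given $I_j$ the variable $Y_{j+1}^2$ has mean $Y_j^4$ and variance $Y_j^4|I_j|/n^2$. If $Y_j>0$, then the inequality $|a-b|\le|a^2-b^2|/b$, valid for $a\ge0$ and $b>0$, gives
\begin{equation}\label{eq:one}
\E\big[(Y_{j+1}-Y_j^2)^2\bigm|I_j\big]
\le Y_j^{-4}\,\E\big[(Y_{j+1}^2-Y_j^4)^2\bigm|I_j\big]
=\frac{|I_j|}{n^2}.
\end{equation}
If $Y_j=0$, then the left side vanishes. Moreover, $\E[\,|I_{j+1}|\mid I_j]=|I_j|+|U_j|\,|I_j|/n\le2|I_j|$, so that $\E[|I_j|]\le2^j$. By the Cauchy--Schwarz inequality,
\[
\E\big|Y_{j+1}-Y_j^2\big|\le2^{j/2}/n .
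\]
To pass to several rounds we telescope, using that
\begin{equation}\label{eq:lip}
|a^\theta-b^\theta|\le\theta\,|a-b|\qquad\text{for }a,b\in[0,1]\text{ and }\theta\ge1 .
\end{equation}
Since $\sum_{i\ge0}2^{-i/2}<4$, the result is
\[
\E\Big|Y_t-Y_r^{2^{t-r}}\Big|
\le\sum_{j=r}^{t-1}\E\Big|Y_{j+1}^{2^{t-j-1}}-\big(Y_j^2\big)^{2^{t-j-1}}\Big|
\le\sum_{j=r}^{t-1}2^{t-j-1}\cdot\frac{2^{j/2}}{n}
\le\frac{2^{t+1-r/2}}{n},
\]
which is the claim.\qed

\subsection{Proof of Lemma~\ref{lem:W}}\label{sec:W}

Fix an integer $r\ge0$, let $n$ be so large that $s\ge r$, and set
\[
A_{n,r}=\big(1-|I_r|/n\big)^{2^{-r}n}.
\]
With $\theta=2^{1-s}n\ge1$ we have $e^{-W_n}=Y_s^\theta$ and $A_{n,r}=\big(Y_r^{2^{s-r}}\big)^\theta$. So~\eqref{eq:lip} and Lemma~\ref{lem:key} give a bound that does not depend on $n$:
\begin{equation}\label{eq:early}
\E\big|e^{-W_n}-A_{n,r}\big|\le\theta\cdot\frac{2^{s+1-r/2}}{n}=4\cdot2^{-r/2}.
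\end{equation}

If $\ell$ vertices are informed, then the next round informs $\Bin(n-\ell,\ell/n)$ new ones. For fixed $\ell$ this distribution tends to $\Po(\ell)$ as $n\to\infty$. For fixed $i$, only finitely many trajectories of $|I_0|\le\dots\le|I_r|$ end in $i$, and hence $P(|I_r|=i)\to P(J_r=i)$. Since also $(1-i/n)^{2^{-r}n}\to e^{-2^{-r}i}$, it follows that $A_{n,r}\to e^{-H_r}$ in distribution. Combining this with~\eqref{eq:early}, we get for every $1$-Lipschitz function $g$ on $[0,1]$
\[
\limsup_{n\to\infty}\big|\E[g(e^{-W_n})]-\E[g(e^{-H})]\big|\le4\cdot2^{-r/2}+\E|H_r-H| .
\]
By Lemma~\ref{lem:H}, the right side tends to $0$ as $r\to\infty$. Therefore $e^{-W_n}\to e^{-H}$ in distribution. Distribution functions that converge to a continuous distribution function do so uniformly (P\'olya's theorem), and $e^{-H}$ has no atoms. Evaluating the distribution functions at $e^{-x}$ proves the lemma.\qed

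\subsection{The Variant without Self-Calls}\label{sec:loops}

The proof of Theorem~\ref{thm:main} is now complete. We add that the theorem holds with the same $X$ if every vertex calls one of the \emph{other} $n-1$ vertices. If $U_j\ne\emptyset$, then a vertex of $U_j$ now remains uninformed with probability
\[
q=1-\frac{|I_j|}{n-1}=Y_j^2-b,\qquad\text{where}\quad b=\frac{|I_j|}{n(n-1)}\le\frac1n .
\]
The rule~\eqref{eq:step} entered the argument in three places.

In Subsection~\ref{sec:key} we still have $\E[|I_j|]\le2^j$, because $|U_j|\le n-1$. Given $I_j$, the variable $Y_{j+1}^2$ has mean $Y_j^4-Y_j^2b$ and variance $Y_j^2qb\le Y_j^4b$. So the left side of~\eqref{eq:one} is at most $b+b^2\le4|I_j|/n^2$, and the bounds in Lemma~\ref{lem:key} and~\eqref{eq:early} are merely doubled.

In Subsection~\ref{sec:W}, the distribution $\Bin(n-\ell,\ell/(n-1))$ also tends to $\Po(\ell)$.

In the last round, for $u>0$ we have $u-1/n\le q\le u$, and so $1-nu^2\le(1-q)^{nu}\le e^{1-nu^2}$. Hence~\eqref{eq:last} holds with $f_+(z)=\min\{1,e^{1-z^4}\}$, which has all the properties of $f$ that we used.

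\begin{thebibliography}{99}

\bibitem{Athreya}
K.~B. Athreya.
On the absolute continuity of the limit random variable in the supercritical Galton--Watson branching process.
\emph{Proc. Amer. Math. Soc.}, 30(3), 1971.

\bibitem{BHKK}
A.~D. Barbour, K.~Hamza, H.~Kaspi, and F.~C. Klebaner.
Escape from the boundary in Markov population processes.
arXiv:1312.5788, 2013.

\bibitem{Bartlett}
M.~S. Bartlett.
The square root transformation in analysis of variance.
\emph{Suppl. J. Roy. Statist. Soc.}, 3:68--78, 1936.

\bibitem{BP}
J.~Becker and K.~Panagiotou.
Limit laws for consensus protocols on the complete graph.
arXiv:2605.19131, 2026.

\bibitem{CJK}
P.~Chigansky, P.~Jagers, and F.~C. Klebaner.
Populations with interaction and environmental dependence: from few, (almost) independent, members into deterministic evolution of high densities.
arXiv:1806.03506, 2018.

\bibitem{DPR}
R.~Daknama, K.~Panagiotou, and S.~Reisser.
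Asymptotics for push on the complete graph.
arXiv:2003.10762, 2020.

\bibitem{Demers}
A.~Demers et al.
Epidemic algorithms for replicated database maintenance.
In \emph{Proc. PODC}, pages 1--12, 1987.

\bibitem{DK}
B.~Doerr and A.~Kostrygin.
Randomized rumor spreading revisited.
In \emph{Proc. ICALP}, 2017. Long version: arXiv:2303.11150.

\bibitem{FG}
A.~M. Frieze and G.~R. Grimmett.
The shortest-path problem for graphs with random arc-lengths.
\emph{Discrete Appl. Math.}, 10:57--77, 1985.

\bibitem{Harris}
T.~E. Harris.
Branching processes.
\emph{Ann. Math. Statist.}, 19(4):474--494, 1948.

\bibitem{PR}
K.~Panagiotou and S.~Reisser.
Asymptotics for pull on the complete graph.
arXiv:2110.09044, 2021.

\bibitem{Pittel}
B.~Pittel.
On spreading a rumor.
\emph{SIAM J. Appl. Math.}, 47:213--223, 1987.

\end{thebibliography}

\end{document}
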